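\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\tet}[6]{\left\{\begin{matrix}#1&#2&#3\\#4&#5&#6\end{matrix}\right\}_{tet}}
\newcommand{\fa}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Quantum $6j$-symbols and ideal octahedra]{On the volume limit of the $SL(2,\mathbb C)$ quantum $6j$-symbols and two ideal octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino and Murakami showed that the volume of a truncated hyperbolic tetrahedron is the growth rate of a product of two $SL(2,\mathbb C)$ quantum $6j$-symbols. We give a short elementary proof, in which the summation index of each symbol is read as the parameter of the angle structures on an ideal octahedron.
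\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020).} 57K16; 57K32, 51M25.

\section*{Introduction}

Quantum $6j$-symbols were defined by Kirillov and Reshetikhin (\cite{KR}) as the recoupling coefficients of representations of ${\mathcal U}_q(sl_2)$. Their link with hyperbolic geometry emerged from Kashaev's volume conjecture (\cite{Kas}). It led Murakami and Yano to a formula for the volume of a hyperbolic tetrahedron (\cite{MY}), which Ushijima extended to truncated tetrahedra (\cite{U}). By means of this formula, Costantino (\cite{C}) and later Chen and Murakami (\cite{ChM}) identified the growth rates of certain families of $6j$-symbols with volumes; further cases are treated in \cite{BY}.

At $q=\exp(\pi\sqrt{-1}/n)$ the quantum group also has a continuous family of $n$-dimensional representations, which underlies the colored Alexander invariant (\cite{ADO}). Its $6j$-symbols were computed in \cite{GP} for odd $n$, and in general by Costantino and Murakami (\cite{CM}), who named them the $SL(2,\mathbb C)$ quantum $6j$-symbols. Our purpose is to give a simpler proof of the main theorem of \cite{CM}:

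\begin{teo}[Theorem \ref{th:main} below]
Let $T$ be a truncated hyperbolic tetrahedron with dihedral angles $\theta_a,\ldots,\theta_f$. For each edge $s$ choose integers $s_n$ with $2\pi s_n/n\to\pi-\theta_s$, and write $\ov s_n=n-1-s_n$. Then
$$
\lim_{n\to\infty}\frac{\pi}{2n}\log\left(
\tet{a_n}{b_n}{e_n}{d_n}{c_n}{f_n}
\tet{\ov a_n}{\ov b_n}{\ov e_n}{\ov d_n}{\ov c_n}{\ov f_n}\right)=\Vol(T).
$$
\end{teo}

Up to a factor, each symbol is a sum of positive terms, so its growth is that of its largest term. We take this starting point from \cite{C} and \cite{CM}. The difficulty is to recognize the result as a volume. In \cite{CM} the largest terms are located by solving a quadratic equation. Their growth rate is then differentiated and compared with the Schl\"afli formula through an identity between cofactors of the Gram matrix, and the constant of integration is found by degenerating $T$. The arguments of \cite{C} and \cite{ChM} appeal instead to the formula of \cite{MY} and \cite{U}.

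Here the largest term is never computed. Each term is the reciprocal of a product of eight quantum factorials, and their arguments satisfy the same linear equations as eight angles in a triangulated ideal octahedron. By the law of sines, the largest term sits at the true angles. The two symbols correspond to the two octahedra spanned by the forward and by the backward ideal ends of the oriented edges of $T$, and a reflection shows that $\Vol(T)$ is the mean of their volumes. The only volume formula we use is the classical one for an ideal tetrahedron.

The geometric ingredients are not new. The two octahedra, their dihedral angles, the mean value property and the condition given by the law of sines belong to Leibon's interpretation of the Murakami--Yano formula, presented by Doyle and Leibon (\cite{DL}) and by Mohanty (\cite[\S3]{Mo}). These are the works closest to ours. They go on to solve the quadratic equation and to match its two roots with the two octahedra. That the true angles maximize the volume is a one-dimensional instance of Rivin's variational principle (\cite{R}). What we add is the observation that the sum defining the symbol is a discrete version of Rivin's maximization for Leibon's octahedron. This makes both the quadratic equation and the Murakami--Yano formula unnecessary. All the facts about the octahedra that we need are proved below.

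In Section 1 we recall the closed formula defining the symbols at integer colors, which is our only input from \cite{CM}, and we rewrite the product of two symbols. Section 2 contains the geometry and the proof of the theorem. One short manipulation of quantum binomials is left to the Appendix.

\section{The $6j$-symbols with integer colors}

\subsection{Quantum factorials}
Fix $n\ge2$ and put $N=n-1$ and $\ov x=N-x$. For $k$ and $x-y$ in $\{0,\ldots,N\}$, set
$$
\{x\}=2\sqrt{-1}\,\sin\frac{\pi x}{n},\qquad
\{k\}!=\prod_{j=1}^k\{j\},\qquad
\qbin{x}{y}=\frac{\{x\}\{x-1\}\cdots\{y+1\}}{\{x-y\}!}.
$$
We write $\fa k=\prod_{j=1}^k2\sin(\pi j/n)$ for the modulus of $\{k\}!$. Since $\fa N=n$,
\begin{equation}\label{eq:compl}
\fa k\,\fa{N-k}=n .
\end{equation}
The Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$ is continuous and $\pi$-periodic, and $\Lambda(\pi-x)=-\Lambda(x)$. The function $\log(2\sin u)$ is monotone on each half of $(0,\pi)$ and has logarithmic singularities at the ends. Comparing its Riemann sums with its integral therefore gives, uniformly in $0\le k\le N$,
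\begin{equation}\label{eq:riemann}
\frac{\pi}{n}\log\fa k=-\Lambda\Big(\frac{\pi k}{n}\Big)+O\Big(\frac{\log n}{n}\Big).
\end{equation}

\subsection{Values of tetrahedra}
Label the edges of a tetrahedron by $a,\ldots,f$ so that the triples of edges meeting at its vertices are $abe$, $acf$, $bdf$ and $cde$. A \emph{coloring} assigns to each edge a number, denoted by the same letter. Put $A_{rst}=r+s+t$ and $B_{rst}=r+s-t$.

\begin{defi}\label{def:adm}
An integer coloring is \emph{admissible} if at each vertex $rst$ the numbers $B_{rst}$, $B_{str}$, $B_{trs}$ and $A_{rst}-N$ lie strictly between $0$ and $N$.
\end{defi}

Passing to the \emph{conjugate} coloring $(\ov a,\ldots,\ov f)$ replaces each of these numbers $k$ by $N-k$, and so preserves admissibility.

\begin{defi}[\cite{CM}]
The symbol of an admissible coloring is
\begin{multline}\label{eq:def}
\tet abedcf=(-1)^N P
\sum_{z=\max(0,\,B_{dec}-B_{bdf})}^{\min(B_{dec},\,B_{afc})}
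(-1)^{B_{afc}-z}\qbin{A_{afc}+1}{2c+z+1}\\
\times\qbin{B_{acf}+z}{B_{acf}}
\qbin{B_{bfd}+B_{dec}-z}{B_{bfd}}
\qbin{B_{dce}+z}{B_{dfb}},
\end{multline}
where
$$
P=\frac{\{B_{dec}\}!\,\{B_{abe}\}!}{\{B_{bdf}\}!\,\{B_{afc}\}!}
\qbin{2e}{A_{abe}-N}\qbin{2e}{B_{ecd}}^{-1}.
$$
\end{defi}

In \cite{CM} integer colors are reached by continuity from generic complex ones. Accordingly, the factors $\{2e\},\{2e-1\},\ldots$ common to the two binomials in $P$ are cancelled before evaluating. This matters when $2e\ge n$.

\subsection{The product of two conjugate symbols}
Given a coloring, consider the eight functions of $z$
\begin{equation}\label{eq:m}
\begin{aligned}
m_1&=B_{afc}-z, &\qquad m_2&=N-B_{bfd}-B_{dec}+z,\\
m_3&=B_{dec}-z, & m_4&=B_{bdf}-B_{dec}+z,\\
m_5&=N-B_{dce}-z, & m_6&=z,\\
m_7&=N-B_{acf}-z, & m_8&=2c-N+z.
\end{aligned}
\end{equation}
Their cyclically consecutive sums do not depend on $z$:
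\begin{equation}\label{eq:sums}
\begin{aligned}
m_1+m_2&=N-B_{bea}, &\qquad m_2+m_3&=N-B_{bfd},\\
m_3+m_4&=B_{bdf}, & m_4+m_5&=N-B_{dfb},\\
m_5+m_6&=N-B_{dce}, & m_6+m_7&=N-B_{acf},\\
m_7+m_8&=B_{cfa}, & m_8+m_1&=A_{afc}-N.
\end{aligned}
\end{equation}
For an admissible coloring define
$$
S(a,\ldots,f)=\sum_z\frac{1}{\fa{m_1(z)}\fa{m_2(z)}\cdots\fa{m_8(z)}},
$$
where $z$ runs over the integers for which all $m_k(z)\ge0$. By \eqref{eq:sums}, these $m_k(z)$ are also at most $N$. So $S$ is a sum of at most $n$ positive terms. The following identity is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:product}
For every admissible coloring,
$$
\tet abedcf\tet{\ov a}{\ov b}{\ov e}{\ov d}{\ov c}{\ov f}
=n^4\,S(a,\ldots,f)\,S(\ov a,\ldots,\ov f).
$$
\end{lemma}

\section{From the $6j$-symbols to hyperbolic volumes}

In this section $a,\ldots,f$ denote real colors, which arise as limits of $\pi a_n/n,\ldots,\pi f_n/n$ for integer colors $a_n,\ldots,f_n$. For real colors we use the notation of Section 1 with $\pi$ in place of $N$. In particular $\ov a=\pi-a$.

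We recall two classical facts about an ideal tetrahedron (\cite{Mi}). Its opposite edges have equal dihedral angles. If the three angles at a vertex are $\alpha,\beta,\gamma$, its volume is $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$.

\subsection{Volume of an ideal octahedron}
Let $O$ be a convex ideal octahedron with vertices $y_a,\ldots,y_f$, where $y_e$ is opposite to $y_f$ and the other four form the cycle $y_ay_by_dy_c$. Let $\delta_{rs}$ be its interior dihedral angle at the edge $y_ry_s$, and put
$$
L(O)=\Lambda(\delta_{ab})+\Lambda(\delta_{bd})+\Lambda(\delta_{dc})+\Lambda(\delta_{ca}).
$$

\begin{prop}\label{prop:oct}
Suppose that the real coloring $(a,\ldots,f)$ satisfies
\begin{equation}\label{eq:oct}
\begin{aligned}
m_1+m_2&=\pi-\delta_{ab}, &\qquad m_2+m_3&=\delta_{bf},\\
m_3+m_4&=\pi-\delta_{bd}, & m_4+m_5&=\delta_{df},\\
m_5+m_6&=\pi-\delta_{dc}, & m_6+m_7&=\delta_{cf},\\
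m_7+m_8&=\pi-\delta_{ca}, & m_8+m_1&=\delta_{af}.
\end{aligned}
\end{equation}
If $(a_n,\ldots,f_n)$ is admissible for large $n$ and $\frac{\pi}{n}(a_n,\ldots,f_n)\to(a,\ldots,f)$, then
$$
\lim_{n\to\infty}\frac{\pi}{n}\log S(a_n,\ldots,f_n)=\Vol(O)-L(O).
$$
\end{prop}

\begin{figure}[htb]
\centering
\setlength{\unitlength}{0.9pt}
\begin{picture}(200,190)(-20,-15)
\put(0,0){\line(1,0){160}}
\put(0,160){\line(1,0){160}}
\put(0,0){\line(0,1){160}}
\put(160,0){\line(0,1){160}}
\put(0,0){\line(1,1){160}}
\put(0,160){\line(1,-1){160}}
\put(80,80){\circle*{4}}
\put(-9,-7){\makebox(0,0){$y_a$}}
\put(170,-7){\makebox(0,0){$y_b$}}
\put(170,167){\makebox(0,0){$y_d$}}
\put(-9,167){\makebox(0,0){$y_c$}}
\put(28,9){\makebox(0,0){$\gamma_1$}}
\put(132,9){\makebox(0,0){$\gamma_2$}}
\put(150,28){\makebox(0,0){$\gamma_3$}}
\put(150,132){\makebox(0,0){$\gamma_4$}}
\put(132,151){\makebox(0,0){$\gamma_5$}}
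\put(28,151){\makebox(0,0){$\gamma_6$}}
\put(10,132){\makebox(0,0){$\gamma_7$}}
\put(10,28){\makebox(0,0){$\gamma_8$}}
\put(80,58){\makebox(0,0){$\delta_{ab}$}}
\put(104,80){\makebox(0,0){$\delta_{bd}$}}
\put(80,102){\makebox(0,0){$\delta_{dc}$}}
\put(56,80){\makebox(0,0){$\delta_{ca}$}}
\end{picture}
\caption{The octahedron seen from $y_f=\infty$ (schematic). The central point is $y_e$.}
\label{fig:oct}
\end{figure}

\begin{proof}
Let $F(z)=\sum_{k=1}^8\Lambda(m_k(z))$, and let $I$ be the compact interval on which all $m_k\ge0$.

Place $y_f$ at $\infty$ in the upper half-space. The octahedron is the union of four ideal tetrahedra around the diagonal $y_ey_f$. They project to four triangles with common vertex $y_e$ which tile the quadrilateral $y_ay_by_dy_c$ (Figure \ref{fig:oct}). The angles of the quadrilateral are $\delta_{af},\delta_{bf},\delta_{df},\delta_{cf}$. The angles of the triangles at $y_e$ are $\delta_{ab},\delta_{bd},\delta_{dc},\delta_{ca}$, because opposite edges of each tetrahedron have equal dihedral angles. Number the other angles $\gamma_1,\ldots,\gamma_8$ in cyclic order, starting with the angles at $y_a$ and $y_b$ of the triangle $y_ay_by_e$.

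The $\gamma_k$ then satisfy \eqref{eq:oct} in place of the $m_k$. These equations determine all eight unknowns from any one of them, so $\gamma_k=m_k(z_0)$ for all $k$, where $z_0=\gamma_6$. In particular $z_0$ is interior to $I$. Adding the volumes of the four tetrahedra gives
$$
\Vol(O)=F(z_0)+L(O).
$$

In the interior of $I$ we have
$$
F'=\log\frac{\sin m_1\,\sin m_3\,\sin m_5\,\sin m_7}{\sin m_2\,\sin m_4\,\sin m_6\,\sin m_8},
\qquad
F''=-\sum_{k\ \mathrm{odd}}\frac{\sin(m_k+m_{k+1})}{\sin m_k\,\sin m_{k+1}}<0 .
$$
By the law of sines, $\sin\gamma_1/\sin\gamma_2=|y_b-y_e|/|y_a-y_e|$, and likewise in the other three triangles. The product of the four ratios is $1$. Hence $F'(z_0)=0$ and $F(z_0)=\max_IF$.

Finally, by \eqref{eq:riemann} and the uniform continuity of $\Lambda$, the term of index $z$ in $S(a_n,\ldots,f_n)$ is $\exp\big(\frac n\pi(F(\pi z/n)+o(1))\big)$, uniformly in $z$. For all the indices in the sum, $\pi z/n$ is within $o(1)$ of $I$. For large $n$ the index $\lfloor nz_0/\pi\rfloor$ occurs, because all $m_k(z_0)>0$. The terms are positive and there are at most $n$ of them, so $\frac\pi n\log S(a_n,\ldots,f_n)$ tends to $F(z_0)$.
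\end{proof}

\subsection{Volume of a truncated tetrahedron}
In the Klein model, a \emph{truncated tetrahedron} $T$ is obtained as follows. Take a Euclidean tetrahedron $K$ whose vertices lie outside the closed unit ball and whose edges all meet the open ball. At each vertex $v$, cut off the corner of $K$ along the polar plane $H_v$, which is the hyperbolic plane perpendicular to the three edges through $v$. We label the edges of $K$ as in Section 1 and write $\theta_s$ for the interior dihedral angle at $s$. The cut at the vertex $rst$ is a hyperbolic triangle with angles $\theta_r,\theta_s,\theta_t$, so
\begin{equation}\label{eq:hyper}
\theta_r+\theta_s+\theta_t<\pi .
\end{equation}

Order the vertices by $bdf<abe<acf<cde$, and let each edge point to its larger vertex. Each edge contains a complete geodesic, which now has a forward and a backward ideal end. Let $O^+$ be the convex hull of the six forward ends, and $O^-$ that of the six backward ends. Equivalently, $O^\pm$ is obtained by cutting off the corner of $K$ at each $v$ along the triangle $\tau_v^\pm$ spanned by the three chosen ends on the edges through $v$. So $O^\pm$ is a convex ideal octahedron. If $y_s$ is its vertex on the edge $s$, then $y_r$ and $y_s$ are adjacent exactly when $r$ and $s$ meet, in agreement with the labeling used above.

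The next two lemmas are due to Leibon (see \cite{DL}, \cite{Mo}).

\begin{lemma}\label{lem:mean}
$\Vol(O^+)+\Vol(O^-)=2\Vol(T)$.
\end{lemma}

\begin{proof}
Let $U$ be the convex hull of all twelve ends, and $\Pi_v$ the convex hull of the six ends on the edges through $v$. These are ideal polyhedra, so they have finite volume. The polyhedron $\Pi_v$ is a triangular prism, and its base nearest to $v$ is a face of $U$. We obtain $T$, $O^+$ or $O^-$ from $U$ by removing, for each $v$, the part of $\Pi_v$ between this base and $H_v$, $\tau_v^+$ or $\tau_v^-$ respectively. In each case the four parts removed do not overlap, since they lie in the four corners cut off from $K$.

The reflection in $H_v$ exchanges the two ends of each of the three geodesics. It therefore preserves $\Pi_v$, exchanges its bases, and exchanges $\tau_v^+$ with $\tau_v^-$. So the part removed for $T$ has half the volume of $\Pi_v$, and the part removed for $O^+$ is congruent to the complement in $\Pi_v$ of the part removed for $O^-$. Both sides of the claimed equality are thus $2\Vol(U)-\sum_v\Vol(\Pi_v)$.
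\end{proof}

To $O^\pm$ we associate the real coloring $s=(\pi\mp\theta_s)/2$. These two colorings are conjugate. For a vertex $v$ of the edge $s$, put $s_v=s$ if the edge points to $v$, and $s_v=\ov s$ otherwise.

\begin{lemma}\label{lem:angles}
At each vertex $v=rst$, the dihedral angles of $O^\pm$ are given by $\delta_{rs}=r_v+s_v-t_v$.
\end{lemma}

\begin{proof}
Place $y_s$ at $\infty$, and let $y_s'$ be the other end of the geodesic in $s$. The two faces of $K$ containing $s$ and the triangle $\tau_v^\pm$ lie in vertical planes. These project to the side lines of the Euclidean triangle $y_s'y_ry_t$, whose angle at $y_s'$ is $\theta_s$.

If $y_s$ is the end nearer to $v$, the geodesic lies on the same side of $\tau_v^\pm$ as $O^\pm$. The other two angles of the triangle are then $\delta_{rs}$ and $\delta_{st}$, so $\delta_{rs}+\delta_{st}=\pi-\theta_s$. If $y_s$ is the farther end, the geodesic lies on the opposite side. The two angles are then $\pi-\delta_{rs}$ and $\pi-\delta_{st}$, so $\delta_{rs}+\delta_{st}=\pi+\theta_s$. In both cases $\delta_{rs}+\delta_{st}=2s_v$. Add the same equation for $r$ and subtract the one for $t$.
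\end{proof}

\begin{teo}\label{th:main}
Let $T$ be a truncated hyperbolic tetrahedron with dihedral angles $\theta_a,\ldots,\theta_f$. For each edge $s$ choose integers $s_n$ with $2\pi s_n/n\to\pi-\theta_s$, and write $\ov s_n=n-1-s_n$. Then $(a_n,\ldots,f_n)$ is admissible for large $n$, and
$$
\lim_{n\to\infty}\frac{\pi}{2n}\log\left(
\tet{a_n}{b_n}{e_n}{d_n}{c_n}{f_n}
\tet{\ov a_n}{\ov b_n}{\ov e_n}{\ov d_n}{\ov c_n}{\ov f_n}\right)=\Vol(T).
$$
\end{teo}

\begin{proof}
After multiplication by $\pi/n$, the numbers in Definition \ref{def:adm} tend to limits of the form $(\pi-\theta_r-\theta_s\pm\theta_t)/2$. These lie in $(0,\pi)$ by \eqref{eq:hyper}, which gives admissibility. Moreover $\frac\pi n(a_n,\ldots,f_n)$ tends to the coloring of $O^+$, and $\frac\pi n(\ov a_n,\ldots,\ov f_n)$ to that of $O^-$.

With our orientation, the triples $(r_v,s_v,t_v)$ at the four vertices are
$$
(\ov b,\ov d,\ov f),\qquad(\ov a,b,\ov e),\qquad(a,\ov c,f),\qquad(c,d,e).
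$$
For each of the two octahedra with its own coloring, Lemma \ref{lem:angles} thus gives
$$
\begin{aligned}
\delta_{ab}&=B_{bea}, &\qquad \delta_{bf}&=\pi-B_{bfd},\\
\delta_{bd}&=\pi-B_{bdf}, & \delta_{df}&=\pi-B_{dfb},\\
\delta_{dc}&=B_{dce}, & \delta_{cf}&=\pi-B_{acf},\\
\delta_{ca}&=\pi-B_{cfa}, & \delta_{af}&=A_{afc}-\pi .
\end{aligned}
$$
In view of \eqref{eq:sums}, these are exactly the equations \eqref{eq:oct}. By Lemma \ref{lem:product} and Proposition \ref{prop:oct}, the product of the symbols is positive for large $n$, and the limit exists and equals
$$
\tfrac12\big(\Vol(O^+)+\Vol(O^-)-L(O^+)-L(O^-)\big).
$$
The two colorings are conjugate, so corresponding dihedral angles of $O^+$ and $O^-$ are supplementary. Hence $L(O^+)+L(O^-)=0$, and by Lemma \ref{lem:mean} the limit is $\Vol(T)$.
\end{proof}

\begin{rem}
The proof explains why the theorem involves two symbols. By \eqref{eq:single} below, a single symbol has growth rate $\Vol(O^\pm)$ plus values of $\Lambda$ attached to the vertices. Taking the product cancels these values and averages the two octahedra.
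\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:product}}\label{app}

Since $\{x-n\}=-\{x\}$ and $\{n-x\}=\{x\}$, we have
$$
(-1)^{x-y}\qbin xy=\qbin{x-n}{y-n},\qquad \qbin xy=\qbin{N-y}{N-x}.
$$
Apply the first identity to the first binomial in \eqref{eq:def}, and the second identity to the other three. The summand becomes
$$
\qbin{m_8+m_1}{m_8}\qbin{m_6+m_7}{m_7}\qbin{m_2+m_3}{m_2}\qbin{m_4+m_5}{m_5},
$$
and the range of summation is given by $m_1,m_3,m_4,m_6\ge0$. The upper entries lie between $0$ and $N$ by \eqref{eq:sums}. If a lower entry is negative, its binomial contains the factor $\{0\}$ and vanishes. Otherwise each binomial has the form $\fa{m+m'}/(\fa m\fa{m'})$. Therefore
\begin{equation}\label{eq:single}
\tet abedcf=(-1)^N\,P\,Q\,S(a,\ldots,f),
\end{equation}
where $Q=\fa{A_{afc}-N}\fa{N-B_{acf}}\fa{N-B_{bfd}}\fa{N-B_{dfb}}$.

In $P$, cancel the common factors of the two binomials, and note that $2e-(A_{abe}-N)=N-B_{abe}$ and $2e-B_{ecd}=B_{dec}$. This gives
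$$
P=\frac{\fa{B_{dec}}\fa{B_{abe}}}{\fa{B_{bdf}}\fa{B_{afc}}}\cdot
\frac{\fa{B_{ecd}}\fa{B_{dec}}}{\fa{A_{abe}-N}\fa{N-B_{abe}}}.
$$
No power of $\sqrt{-1}$ remains, because in each fraction the arguments above and below have the same sum.

Conjugating the coloring replaces every factor $\fa k$ of $P$ and $Q$ by $\fa{N-k}$, which equals $n/\fa k$ by \eqref{eq:compl}. So it replaces $P$ by $1/P$ and $Q$ by $n^4/Q$. Multiplying \eqref{eq:single} by the same formula for the conjugate coloring proves the lemma. \qed

\end{document}
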